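\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{UnnumberedTheorem}{Theorem}
\newtheorem*{Problem}{Problem}

\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\NG}{NG}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Many Large Cliques in Graphs with a Forbidden Biclique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the maximum number of copies of $K_m$ in a $K_{3,t}$-free graph on $n$ vertices has order $n^2$ for every $m\geq 3$ and $t\geq 2m-3$, matching the upper bound of Alon and Shikhelman. We also find the order of magnitude in $K_{2,t}$-free graphs for all $m$ and $t$, and give lower bounds in $K_{s,t}$-free graphs whose exponents are independent of $m$ and unbounded in $s$.
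\end{abstract}

\maketitle

\section{Introduction}
For graphs $H$ and $F$, let $\ex(n,H,F)$ be the largest number of copies of $H$ in a graph on $n$ vertices with no copy of $F$. Our subject is the order of magnitude of
\[\ex(n,K_m,K_{s,t})\]
for fixed $m\geq 3$ and $t\geq s\geq 2$, as $n$ tends to infinity. In other words, we ask how many cliques of size $m$ a graph can have if no $s$ of its vertices have $t$ common neighbours. Implied constants may depend on all parameters other than $n$ and the field size $q$.

By the theorem of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}, such a graph has edge density $O(n^{-1/s})$. In a random graph of density $n^{-1/s}$, the expected number of copies of $K_m$ has order
\begin{equation}\label{Random}
n^{m-\binom m2/s}.
\end{equation}
The exponent peaks at $m=s$ and $m=s+1$, where it equals $(s+1)/2$, and it has fallen to zero by $m=2s+1$. This suggests that large cliques will be absent unless they are built in.

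They are indeed absent from the standard extremal examples, the projective norm graphs $\NG(q,s)$ of Alon, R\'onyai and Szab\'o \cite{ARS}, which refine a construction of Koll\'ar, R\'onyai and Szab\'o \cite{KRS}. The vertex set of $\NG(q,s)$ is $\FF_{q^{s-1}}\times\FF_q^\times$, and distinct vertices $(a,\alpha)$ and $(b,\beta)$ are adjacent when $N(a+b)=\alpha\beta$, where $N$ is the norm down to $\FF_q$.

\begin{Theorem}\label{Norm}
If $\NG(q,s)$ contains $K_{r,r}$ then $r\leq 2^{s-2}$. In particular, its cliques have at most $2^{s-1}+1$ vertices.
\end{Theorem}
\begin{proof}
Distinct vertices with a common neighbour have distinct first coordinates. For $(a,\alpha)$ and $(b,\beta)$ on opposite sides of a $K_{r,r}$ we have $a+b\neq 0$ and
\[\frac{\alpha\beta}{a+b}=\prod_{i=1}^{s-2}\big(a^{q^i}+b^{q^i}\big).\]
View both sides as $r\times r$ matrices. The left side is a Cauchy matrix with rescaled rows and columns, so it has rank $r$. Expanding the product writes the right side as a sum of $2^{s-2}$ matrices of rank at most one.
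\end{proof}
The case $s=4$ is due to Ball and Pepe \cite{BP}. We will see in Section \ref{Sec2} that both bounds are attained for infinitely many $q$.

For arbitrary $K_{s,t}$-free graphs, the basic estimates come from the paper of Alon and Shikhelman \cite{AS} which began the systematic study of $\ex(n,H,F)$.
\begin{UnnumberedTheorem}[Alon--Shikhelman]
We have
\[\ex(n,K_m,K_{s,t})\ll\begin{cases} n^{m-\binom m2/s}&\text{if } m\leq s+1,\\ n^{(s+1)/2}&\text{if } m\geq s.\end{cases}\]
\end{UnnumberedTheorem}
We use only the second estimate, and its proof is short. A copy of $K_s$ lies in $O(1)$ copies of $K_m$, so it is enough to count copies of $K_s$. The neighbourhood of a vertex $v$ is $K_{s-1,t}$-free, so by induction on $s$ it holds $O(\deg(v)^{s/2})$ copies of $K_{s-1}$. Counting stars gives $\sum_v\deg(v)^s\ll n^s$, and the Cauchy--Schwarz inequality finishes the argument.

The first estimate is known to be sharp for large $t$. Norm graphs show this for $m=3$ (see \cite{AS} and \cite{KMV}) and for $s\geq 2m-2$ (see \cite{AS}). Ma, Yuan and Zhang \cite{MYZ} covered every $m\leq s+1$, by showing that the random algebraic method of Bukh \cite{Bukh} gives the lower bound \eqref{Random}. This leaves the range in which the upper bound exceeds the random count.

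\begin{Problem}
Let $m\geq s+2$ and let $t$ be sufficiently large. Does $\ex(n,K_m,K_{s,t})$ have order $n^{(s+1)/2}$?
\end{Problem}

For $s=2$, Zhang and Ge \cite{ZG} proved that it does when $t\geq 2m-3$. To our knowledge, no case with $s\geq 3$ has been decided. For $s=3$ the upper bound is $n^2$, whereas the results just quoted give $n^{5/3}$ for $m=5$ and $n^{3/2}$ for $m\geq 6$.

Our main theorem is a lower bound whose exponent does not depend on $m$. It is obtained by replacing $a+b$ in the definition of the norm graph with the divided difference $(a^j-b^j)/(a-b)$. The roots of each polynomial in a three-parameter family then form a clique.

\begin{Theorem}\label{Main}
Let $s,j\geq 2$ be integers, and suppose that
\[3\leq m\leq j^{s-1}+1\quad\text{and}\quad t>(s-1)!\,(j-1)^{s-1}.\]
Then
\[\ex(n,K_m,K_{s,t})\gg n^{3-3/s}.\]
\end{Theorem}

The exponents $3-3/s$ and $(s+1)/2$ agree when $s=3$, so the problem has a positive answer in that case for cliques of every size.

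\begin{Corollary}\label{Three}
If $m\geq 3$ and $t\geq 2m-3$, then
\[\ex(n,K_m,K_{3,t})=\Theta(n^2).\]
For $m\in\{3,4,5\}$ this holds for all $t\geq 3$. In particular, $\ex(n,K_5,K_{3,3})=\Theta(n^2)$.
\end{Corollary}
\begin{proof}
Take $s=3$ and $j=\lceil\sqrt{m-1}\,\rceil$ in Theorem \ref{Main}. Then $m\leq j^2+1$ and $2(j-1)^2\leq 2m-4$. When $m\leq 5$ we have $j=2$, and the condition on $t$ is $t>2$.
\end{proof}

Since $K_m$ contains $K_{3,m-3}$, there are no copies to count unless $t\geq m-2$. So the condition on $t$ is within a factor of two of the best possible. For $s=2$, the choice $j=m-1$ loses nothing, and it supplies all the values of $t$ not covered by Zhang and Ge.

\begin{Corollary}\label{Two}
Let $m\geq 3$. Then $\ex(n,K_m,K_{2,t})=\Theta(n^{3/2})$ if $t\geq m-1$, and $\ex(n,K_m,K_{2,t})=0$ otherwise.
\end{Corollary}

For $s\geq 4$ we do not settle the problem. The exponent in Theorem \ref{Main} is always below $3$, and one might suspect that the true exponent stays bounded when $m$ is large in terms of $s$. A second construction rules this out.

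\begin{Theorem}\label{Large}
Let $k\geq 2$ and $m\geq s\geq\binom{k+1}{2}$. For all sufficiently large $t$,
\[\ex(n,K_m,K_{s,t})\gg n^{(k+1)/2}.\]
\end{Theorem}

With the largest admissible $k$, the exponent exceeds $\sqrt{s/2}-1/4$.

\section{Proof of Theorem \ref{Main}}\label{Sec2}

Put $d=s-1$ and $r=j^d+1$. Throughout this section, $q>j^d$ is a large prime with
\begin{equation}\label{Prime}
q\equiv j\pmod{j^d-1}.
\end{equation}
Write $K=\FF_{q^d}$, let $N(x)=x^{1+q+\cdots+q^{d-1}}$ be the norm from $K$ to $\FF_q$, and set
\[h(x,y)=\frac{x^j-y^j}{x-y}=x^{j-1}+x^{j-2}y+\cdots+y^{j-1}.\]
For $U\subseteq K$, let $G(U)$ be the graph on $U\times\FF_q^\times$ in which distinct vertices $(a,\alpha)$ and $(b,\beta)$ are adjacent when
\[N(h(a,b))=\alpha\beta.\]

We first bound common neighbourhoods, by a projective form of the finiteness argument of \cite{KRS}.

\begin{Lemma}\label{Free}
If the elements of $U$ have distinct $j$th powers, then any $s$ distinct vertices of $G(U)$ have at most $d!\,(j-1)^d$ common neighbours.
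\end{Lemma}
\begin{proof}
Let the vertices be $(a_l,\alpha_l)$ for $0\leq l\leq d$. We may assume that they have a common neighbour. Then the $a_l$ are distinct, and hence so are the $a_l^j$. Define
\[H_l(x_0,\ldots,x_{d-1})=\alpha_l^{-1}\prod_{i=0}^{d-1}h\big(a_l^{q^i},x_i\big),\]
and regard $H_l$ as a form of multidegree $(j-1,\ldots,j-1)$ on $(\PP^1)^d$ over $\overline{\FF}_q$.

These $d+1$ forms have no common zero. Otherwise, by the pigeonhole principle, there would be $l\neq l'$ and an index $i$ such that the $i$th factors of $H_l$ and $H_{l'}$ vanish at the same point $x_i\in\PP^1$. The factors are monic of degree $j-1$, so $x_i\neq\infty$, and
\[\big(a_l^j\big)^{q^i}=x_i^j=\big(a_{l'}^j\big)^{q^i},\]
which is impossible.

The closed set $Z$ defined by the $d$ equations $H_l=H_0$, $1\leq l\leq d$, is therefore disjoint from the hypersurface $H_0=0$. Since $j\geq 2$, this hypersurface is an ample divisor and meets every curve in $(\PP^1)^d$. Thus $Z$ is finite, and the multihomogeneous B\'ezout theorem gives $|Z|\leq d!\,(j-1)^d$. A common neighbour $(x,\xi)$ yields the point $(x,x^q,\ldots,x^{q^{d-1}})$ of $Z$, and $\xi$ is determined by $x$.
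\end{proof}

To find cliques, we associate to each matrix $M=\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)\in\SL_2(K)$ the set $R_M$ of those $z\in K$ which satisfy
\begin{equation}\label{Roots}
z^q(Cz^j+D)=Az^j+B.
\end{equation}

\begin{Lemma}\label{Clique}
The set $R_M$ has at most $r$ elements, their $j$th powers are distinct, and any three of them determine $M$ up to sign. Moreover, the pairs
\[\big(a,N(Ca^j+D)\big),\qquad a\in R_M,\]
form a clique in $G(K)$.
\end{Lemma}
\begin{proof}
If $a\in R_M$ then $Ca^j+D\neq 0$, since otherwise $Aa^j+B=0$ as well and $M$ would be singular. So the M\"obius transformation $M$ sends $a^j$ to $a^q$. It follows that the $a^j$ are distinct, and that three elements of $R_M$ determine $M$ up to sign. Raising the relation $a^q=M(a^j)$ to the power $q$ repeatedly shows that $a=a^{q^d}$ is a fixed point of a rational function of degree $j^d$ which depends only on $M$. Hence $|R_M|\leq j^d+1$.

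Finally, let $a,b\in R_M$ be distinct. As $\det M=1$,
\[(a-b)^q=M(a^j)-M(b^j)=\frac{a^j-b^j}{(Ca^j+D)(Cb^j+D)},\]
and so
\[h(a,b)=(a-b)^{q-1}(Ca^j+D)(Cb^j+D).\]
The factor $(a-b)^{q-1}$ has norm $1$, so taking norms gives the required adjacency.
\end{proof}

It remains to show that $R_M$ is often as large as possible. We use the estimates of Lang and Weil \cite{LW}. For subvarieties of bounded degree in an affine space of bounded dimension, they state that a variety of dimension $e$ has $O(q^e)$ points over $\FF_q$, and that it has $q^e+O(q^{e-1/2})$ such points if it is absolutely irreducible and defined over $\FF_q$.

\begin{Lemma}\label{Split}
There are $\gg q^{3d}$ matrices $M\in\SL_2(K)$ with $|R_M|=r$.
\end{Lemma}
\begin{proof}
Consider the following system in the $r+4$ unknowns $A,B,C,D,z_1,\ldots,z_{r-1},w\in K$:
\begin{align*}
AD-BC&=1,\\
z_l^q(Cz_l^j+D)&=Az_l^j+B\qquad(1\leq l\leq r-1),\\
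w^q(A+Bw^j)&=C+Dw^j.
\end{align*}
When $w\neq 0$, the last equation says that $1/w$ satisfies \eqref{Roots}. Expand the unknowns and the equations in a basis of $K$ over $\FF_q$, writing $z\mapsto z^q$ as an $\FF_q$-linear map. We obtain $(r+1)d$ polynomial equations over $\FF_q$, of degree at most $j+2$, in $(r+4)d$ variables. Let $V$ be their zero set over $\overline{\FF}_q$.

By \eqref{Prime}, $j^d-1$ divides $q^d-1$. So the polynomial $z^{j^d}-z$ has $r-1$ distinct roots in $K$, and by \eqref{Prime} again each of them satisfies $z^q=z^j$. Taking these roots as the $z_l$, together with $A=D=1$ and $B=C=w=0$, gives an $\FF_q$-point $P$ of $V$.

The linearisation of the system at $P$ is
\begin{align*}
\dot A+\dot D&=0,\\
\dot z_l^{\,q}-jz_l^{j-1}\dot z_l&=\dot Az_l^j+\dot B-z_l^q(\dot Cz_l^j+\dot D),\\
\dot w^q&=\dot C.
\end{align*}
We claim that each $\FF_q$-linear map $u\mapsto u^q-jz_l^{j-1}u$ is a bijection of $K$. This is clear if $z_l=0$. If $z_l\neq 0$, a non-zero element $u$ of the kernel would satisfy
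\[u^{q-1}=jz_l^{j-1}=jz_l^{q-1}.\]
Taking norms gives $j^d=1$ in $\FF_q$, contrary to $q>j^d$.

Hence every choice of $\dot A,\dot B,\dot C\in K$ extends to exactly one solution of the linearised system. The solution space has dimension $3d$ over $\FF_q$, so the Jacobian has full rank $(r+1)d$ at $P$. Thus $P$ is a smooth point of $V$, and it lies on a unique irreducible component $W$, of dimension $3d$. The Frobenius map fixes $P$ and therefore preserves $W$, so $W$ is defined over $\FF_q$. The degree of $W$ is at most $(j+2)^{(r+1)d}$ by B\'ezout's inequality, and we conclude that
\[|W(\FF_q)|=(1+o(1))q^{3d}.\]

Each of the expressions $z_l-z_{l'}$ (for $l\neq l'$), $z_lw-1$ and $w$ has a coordinate which does not vanish identically on $W$. For the first two, evaluate at $P$. For the third, use a tangent vector at $P$ with $\dot C\neq 0$, and so with $\dot w\neq 0$. After discarding $O(q^{3d-1})$ points of $W(\FF_q)$, we may therefore assume that $w\neq 0$ and that $z_1,\ldots,z_{r-1},1/w$ are distinct elements of $R_M$. By Lemma \ref{Clique} they are all of $R_M$, so each $M$ arises from at most $r!$ of the remaining points.
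\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
For each matrix $M$ given by Lemma \ref{Split}, choose an $m$-element subset of $R_M$. Since $m\geq 3$, no set is chosen more than twice, so we have $\gg q^{3d}$ different sets.

Form $U$ by picking one element from each non-empty fibre of the map $z\mapsto z^j$ on $K$, uniformly and independently. A fibre has at most $j$ elements, and the members of a chosen set lie in different fibres. So each chosen set is contained in $U$ with probability at least $j^{-m}$, and some $U$ contains $\gg q^{3d}$ of them. By Lemmas \ref{Free} and \ref{Clique}, the graph $G(U)$ is $K_{s,t}$-free and has $\gg q^{3d}$ copies of $K_m$. It has at most $q^s$ vertices.

As $j$ is coprime to $j^d-1$, the prime number theorem for arithmetic progressions provides, for all large $n$, a prime $q$ satisfying \eqref{Prime} with $\frac12n^{1/s}\leq q\leq n^{1/s}$. Adding isolated vertices to $G(U)$, we obtain
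\[\ex(n,K_m,K_{s,t})\gg q^{3(s-1)}\gg n^{3-3/s}.\qedhere\]
\end{proof}

When $j=2$, the graph $G(K)$ is $\NG(q,s)$. Lemmas \ref{Clique} and \ref{Split} then give a clique on $2^{s-1}+1$ vertices for every large prime $q\equiv 2\pmod{2^{s-1}-1}$. This is the sharpness of Theorem \ref{Norm} claimed in the introduction.

\section{Proof of Theorem \ref{Large}}

Here the common neighbourhoods are controlled by the method of Bukh \cite{Bukh}. We need the following consequence of the Lang--Weil estimates from that paper.

\begin{Lemma}[Bukh]\label{Dichotomy}
For all $k$ and $\Delta$ there is a constant $C$ with the following property. The number of common zeros in $\FF_q^k$ of any $k$ polynomials over $\FF_q$ of degree at most $\Delta$ is either at most $C$ or at least $q-C\sqrt q$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{Large}]
Let $n$ be large and choose a prime $q$ with $\frac12n^{1/k}\leq q\leq n^{1/k}$. Put $\ell=2k^2+1$ and $D=\max(2m,\ell)$. Let $f:\FF_q^k\to\FF_q^k$ be a map whose coordinates are independent, uniformly random polynomials of degree at most $D$. By interpolation, the values of $f$ at any $D$ distinct points are independent and uniform. Our graph has vertex set
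\[X=\{(x,f(x)):x\in\FF_q^k\}\subseteq\FF_q^{2k},\]
and distinct $z,z'\in X$ are adjacent when $Q(z-z')=0$, where $Q$ is the non-degenerate quadratic form $Q(u,v)=u\cdot v$. A given set of $i\leq D$ points of $\FF_q^{2k}$ lies in $X$ with probability at most $q^{-ki}$.

There are $O(q^{(k-1)(k+2)})$ affine subspaces of dimension $k-2$ in $\FF_q^{2k}$. Each of them contains $s$ points of $X$ with probability at most $q^{(k-2)s}q^{-ks}=q^{-2s}$. Since $2s\geq k^2+k>(k-1)(k+2)$, with probability $1-o(1)$
\begin{equation}\label{Flats}
\text{no affine subspace of dimension at most $k-2$ contains $s$ points of $X$.}
\end{equation}

Next, given affinely independent points $z_1,\ldots,z_k\in\FF_q^{2k}$, let
\[T=\{z\in\FF_q^{2k}:Q(z-z_i)=0\text{ for }1\leq i\leq k\}.\]
Subtracting the first equation from the others gives $k-1$ independent linear equations, so $T$ lies in an affine subspace of dimension $k+1$. The polynomial $Q(z-z_1)$ is not identically zero there, because a linear subspace on which $Q$ vanishes has dimension at most $k$. Hence $|T|\leq 2q^k$, and the expected number of $\ell$-element subsets of $X\cap T$ is at most $2^\ell$. By Markov's inequality, $|X\cap T|\geq q/2$ with probability $O(q^{-\ell})$. There are at most $q^{2k^2}$ choices for the $z_i$, so with probability $1-o(1)$ we have $|X\cap T|<q/2$ for all of them.

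The points of $X\cap T$ correspond to the common zeros of $k$ polynomials in $x$ of degree at most $D+1$. So Lemma \ref{Dichotomy} improves the last bound to $|X\cap T|\leq C$, where $C$ depends only on $k$ and $m$. By \eqref{Flats}, any $s$ vertices include $k$ affinely independent ones. It follows that, with probability $1-o(1)$, the graph satisfies \eqref{Flats} and is $K_{s,t}$-free for all $t>C$.

We now count cliques. For an alternating $k\times k$ matrix $S$ over $\FF_q$ and a vector $b\in\FF_q^k$, the set
\[X_{S,b}=\{(x,f(x)):f(x)=Sx+b\}\]
is a clique, since $(x-y)\cdot S(x-y)=0$ for all $x$ and $y$. There are $L=q^{k(k+1)/2}$ pairs $(S,b)$. Fix one, and let $Y$ count the ordered $m$-tuples of distinct points of $X_{S,b}$. Since $D\geq 2m$, we have $\mathbb EY=1+o(1)$. Also $\mathbb EY^2=O(1)$, as each pattern of coincidences between two tuples contributes at most $1$. By the Cauchy--Schwarz inequality, $|X_{S,b}|\geq m$ with probability at least some $c>0$ independent of $q$.

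The number of pairs $(S,b)$ with $|X_{S,b}|\geq m$ thus has mean at least $cL$ and never exceeds $L$. So it is at least $cL/2$ with probability at least $c/2$. For large $q$ we may therefore fix an $f$ for which this happens, \eqref{Flats} holds, and the graph is $K_{s,t}$-free.

Finally, let $(S,b)\neq(S',b')$. A point of $X_{S,b}\cap X_{S',b'}$ has the form $(x,Sx+b)$ with
\[(S-S')x=b'-b.\]
If $S=S'$ there is no such point. Otherwise the alternating matrix $S-S'$ has rank at least $2$, so these points lie in an affine subspace of dimension at most $k-2$. By \eqref{Flats} there are fewer than $s\leq m$ of them. Different pairs $(S,b)$ therefore give different copies of $K_m$. After adding isolated vertices, we conclude that
\[\ex(n,K_m,K_{s,t})\geq \frac{cL}{2}\gg n^{(k+1)/2}.\qedhere\]
\end{proof}

\end{document}
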